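\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\area}{\operatorname{area}}

\title{Polyhedral cross sections of the Teichm\"uller flow and Farey maps with rational invariant density for every orbit closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smillie and Ulcigrai showed that the natural extension of the octagon Farey map acts on a rectangle and is a first return map of the Teichm\"uller flow. We extend this to every $GL^+(2,\R)$ orbit closure of translation surfaces. We construct a piecewise projective map with finitely many branches whose natural extension acts on a finite union of products of polytopes and is a first return map on the orbit closure itself. The invariant density is piecewise rational, and a Gauss acceleration has finite invariant measure. We also show that no map of this kind is Markov for the stratum $\mathcal H(1,1)$.
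\end{abstract}

\section{Introduction}

The invariant densities of the classical Farey and Gauss maps can be read off from a cross section of the geodesic flow on the modular surface \cite{Se}. Smillie and Ulcigrai \cite{SU2} obtained the same picture for the map that renormalizes cutting sequences in the regular octagon \cite{SU1}. Their map has finitely many branches, and its natural extension is a first return map of the Teichm\"uller flow. Because the domain is a product of intervals, integration along the fibers gives the rational density $du/(1+\sqrt2-u)$. An acceleration has finite invariant measure.

Related constructions are known for the smallest and the largest orbit closures. For Teichm\"uller curves there are the boundary maps of Bowen and Series \cite{BS} and the algorithms of \cite{AH,DPU}. For strata, Veech \cite{Ve} found the natural extension and the rational density of Rauzy induction, on a finite cover of the stratum. Codings by countable shifts were given in \cite{BDGGS} for strata and by Hamenst\"adt \cite{Ha} for arbitrary orbit closures.

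In this paper we construct, for an arbitrary orbit closure, a map with \emph{finitely many branches}, a \emph{polyhedral natural extension} and a \emph{piecewise rational density}. We know of no earlier construction with these properties in this generality.

We start from Agol's maximal splitting sequence \cite{Ag}, in Gu\'eritaud's flat description \cite{Gu}. That sequence can twist parallel cylinders at the wrong relative speeds, and then the equations of the orbit closure take infinitely many forms. We correct the speeds by a rule modeled on progressive filling in fair allocation \cite{BG}. Pairs consisting of a veering triangulation and a linear subspace appear in the computational work of Delecroix, Fu and Zykoski \cite{DFZ}. Finding densities by integrating over dual cones goes back to \cite{Ve,AN}.

\paragraph{Outline.}
The rest of this section gives definitions and statements. In \S\ref{veersec} we study veering triangulations and prove a finiteness criterion. In \S\ref{schemesec} we construct the Farey map. Its natural extension and invariant measure are found in \S\ref{natsec}, and the Gauss map is treated in \S\ref{gausssec}. In \S\ref{markovsec} we discuss the Markov property.

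\subsection{Basic definitions}

\subsubsection{Veering triangulations}
A translation surface $Z$ is compact and connected, with a nonempty finite set $\Sigma$ of singular points, which may include marked points. A triangulation by saddle connections is \emph{veering} if no edge is horizontal or vertical and every triangle has sides of both positive and negative slope. We orient the edges upwards and label them by an alphabet $\A$. An edge $e$ with holonomy $(x(e),y(e))$ has \emph{width} $|x(e)|$ and \emph{height} $y(e)$. Its \emph{sign} is that of $x(e)$. We put $|x|=\sum_e|x(e)|$.

Each triangle has two \emph{major} sides of equal sign and one \emph{minor} side. One major side is the widest of the three and the other is the tallest. We call them \emph{wide} and \emph{tall}. As vectors, tall $=$ wide $+$ minor. If $f$ is major and $m$ is minor, the area of the triangle is
\begin{equation}\label{area}
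\tfrac12\bigl(|x(f)|\,y(m)+y(f)\,|x(m)|\bigr).
\end{equation}

Let $m_1,m_2$ be the minor sides of the two triangles adjacent to $e$. If $e$ is wide in both, the \emph{forward flip} replaces $e$ by the other diagonal $e+m_1+m_2$, which is narrower and taller. If $e$ is tall in both, the \emph{backward flip} replaces it by $\pm(e-m_1-m_2)$. The width $|x(e)|+|x(m_1)|+|x(m_2)|$ of this edge is the \emph{span} of $e$. The new edge keeps the old label, and the result is veering unless that edge is vertical or horizontal.

The two kinds of flips are inverse to each other, and rotation by $\pi/2$ exchanges them. Forward flips available at different edges involve different triangles and commute. We write $\sigma\le\sigma'$ if $\sigma'$ is obtained from $\sigma$ by forward flips.

\subsubsection{States}
A \emph{state} $s$ is the combinatorial type of a veering triangulation, with its labels, orientations and signs, together with a subspace $V\subset H^1(Z,\Sigma;\R)\subset\R^\A$ for which the cones
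\[
C_s=\{x\in V: x\text{ has the given signs}\},\qquad D_s=\{y\in V:y>0\}
\]
are nonempty. By \eqref{area}, each $(x,y)\in C_s\times D_s$ defines a surface $S(x,y)$. Its area $\langle x,y\rangle$ is bilinear.

Let $\M$ be a $GL^+(2,\R)$ orbit closure of complex dimension $d$. By \cite{EM,EMM}, in period coordinates $\M$ is locally a finite union of \emph{sheets} $V\oplus iV$ with $\dim V=d$. Its unit area locus $\M_1$ carries an $SL(2,\R)$-invariant probability measure $\mu$ induced by Lebesgue measure on the sheets. The Teichm\"uller flow $g_t=\operatorname{diag}(e^t,e^{-t})$ is ergodic for $\mu$.

We call $s$ a \emph{state of $\M$} if $V\oplus iV$ is a sheet at one point of $C_s\times D_s$, and hence by connectedness at all of them. Flips and relabelings take states of $\M$ to states of $\M$. They act on $x$ and $y$ by the same invertible integer matrix.

\subsection{Farey maps}
A \emph{polyhedral set} is the interior of a finite union of closed convex polyhedral cones of full dimension. Partitions into polyhedral sets are understood up to finitely many hyperplanes.

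A \emph{polyhedral Farey map} for $\M$ consists of finitely many states $s_i$ of $\M$, polyhedral sets $X_i\subset C_{s_i}$ and $Y_i\subset D_{s_i}$, and a partition of each $X_i$ into finitely many polyhedral \emph{branches}. Each branch $P\subset X_i$ carries an index $j$ and a nonempty sequence of forward flips, followed by a relabeling, leading from $s_i$ to $s_j$. The resulting matrix $A$ satisfies $AP\subset X_j$ and $AY_i\subset Y_j$. For $x\in P$ and $y\in Y_i$ we set
\[
F(i,[x])=(j,[Ax]),\qquad \hat F(i,x,y)=(j,Ax,Ay),
\]
where $[x]$ is the ray through $x$. Finally, we require:
\begin{quote}
$(*)$ For almost every $Z\in\M$, the triples $(i,x,y)$ with $x\in X_i$, $y\in Y_i$ and $S(x,y)=Z$ form a single bi-infinite orbit of $\hat F$.
\end{quote}

\begin{thm}\label{main}
Every orbit closure $\M$ has a polyhedral Farey map $F$. It has the following properties.
\begin{enumerate}
\item[(a)] Up to null sets, $S$ embeds
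\[
\Omega=\{(i,x,y):x\in X_i,\ y\in Y_i,\ |x|=\langle x,y\rangle=1\}
\]
as a cross section of the Teichm\"uller flow on $\M_1$. The first return map is $(i,x,y)\mapsto(j,Ax/|Ax|,|Ax|Ay)$, and it is the natural extension of $F$.
\item[(b)] Divide $Y_i$ into finitely many simplicial cones. Then $F$ has a conservative ergodic invariant measure $\nu$ whose density on $X_i\cap\{|x|=1\}$ is, for a suitable normalization of Lebesgue measure,
\begin{equation}\label{density}
h_i(x)=\sum_{\operatorname{cone}(v_1,\dots,v_d)}
\frac{|\det(v_1,\dots,v_d)|}{\langle x,v_1\rangle\cdots\langle x,v_d\rangle}.
\end{equation}
\item[(c)] The union of the branches on which some flip changes a sign has finite positive measure. The first return map to it, the \emph{Gauss map}, thus has a finite invariant measure with density \eqref{density}.
\end{enumerate}
\end{thm}

As for the octagon, $F$ acts on cutting sequences by a sandwich rule (Lemma \ref{derive}). The octagon map has one more feature: it is Markov. We call a polyhedral Farey map \emph{Markov} if $AP=X_j$ for every branch. A map with a finite polyhedral Markov partition can be put in this form by taking the partition elements as the $X_i$. This property cannot be added to Theorem \ref{main}.

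\begin{thm}\label{nomarkov}
No polyhedral Farey map for $\mathcal H(1,1)$ is Markov.
\end{thm}

Finite product structure without a Markov partition is familiar in dimension one \cite{KU}. We do not decide whether the Markov property can always be recovered on a finite cover of $\M$, and our proof gives no bound on the number of branches.

\section{Veering triangulations and orbit closures}\label{veersec}

\subsection{Bands and rectangles}
A \emph{band} $B$ is a cyclic chain of distinct triangles in which consecutive triangles are glued along a side that is major in both. These sides are the \emph{rungs}, and they all have the same sign. Different bands share no triangle. Joining the midpoints of consecutive rungs gives the \emph{core} $\gamma_B$.

The core crosses all rungs in the same direction, and each of its segments is half a minor side. So its holonomy is $(\pm a,b)$, where $2a=2a(B)$ and $2b$ are the sums, over the triangles of $B$, of the widths and heights of the minor sides. The indicator function $\one_B$ of the rungs is, up to sign, the class $\gamma_B^*$ dual to the core. The Dehn twist in $B$ acts by $u\mapsto u\pm u(\gamma_B)\one_B$.

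\begin{lemma}\label{band}
\begin{enumerate}
\item[(a)] Rung widths differ by at most $a$, and rung heights by at most $b$. If all spans of rungs are at least $\theta$, all rung widths are at least $\theta-2a$.
\item[(b)] The minor sides of $B$ cannot be flipped. A flip of a rung that preserves its sign retriangulates $B$ as a band. This is the case for a forward flip of a rung wider than $2a$ and for a backward flip of a rung taller than $2b$.
\item[(c)] A band containing a triangle created by a sign-changing backward flip of span $\theta$ has $a\ge\theta/2$.
\item[(d)] If $\area B>2ab$, then $B$ contains a maximal cylinder $C(B)$, homotopic to $\gamma_B$, of area at least $\area B-2ab$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consecutive rung widths differ by the width of a minor side, so around $B$ the total increase and the total decrease both equal $a$. Heights are similar. The narrowest rung is tall on both sides, and its span exceeds its width by at most $2a$. This gives (a), and (b) follows from the formulas for flips.

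In (c) the new edge is wide in both new triangles, so it is a rung. Their minor sides are the former wide sides, whose widths add up to at least $\theta$.

For (d), reflect so that the core has holonomy $(a,b)$. The band develops onto the region between two increasing polygonal lines in the $(X,Y)$ plane, invariant under translation by $(a,b)$. The function $X/a-Y/b$ oscillates by at most $1$ on each line, and its mean values on the two lines differ by $\area B/(ab)$. The widest straight strip between the lines gives $C(B)$.
\end{proof}

\begin{lemma}\label{rect}
The closed rectangle whose diagonal is an edge $e$ immerses in $Z$ with no singular points other than the endpoints of $e$. Let $R(e)$ be the open rectangle obtained by extending it horizontally as far as possible without including a singular point. The width of $R(e)$ is at least the least span in the triangulation.
\end{lemma}
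\begin{proof}
Let $\Delta$ be one half of the closed rectangle, and $T$ the triangle on the same side of $e$. The third vertex of $T$ is not in $\Delta$. If $e$ is minor in $T$, then $\Delta\subset T$. Otherwise $\Delta\subset T\cup\Delta_1$, where $\Delta_1$ is the half rectangle beyond the other major side of $T$, and we repeat the argument with $\Delta_1$. If this never stops, it goes around a band, whose developed triangles move off to infinity. In either case $\Delta$ is covered after finitely many steps.

If $e$ is tall on both sides, $R(e)$ contains the interior of the rectangle bounding its quadrilateral, whose width is the span of $e$. Otherwise $e$ lies in a triangle with tall side $e_1\ne e$. Then $R(e_1)$ contains the interior of this triangle, so $R(e)$ is at least as wide as $R(e_1)$. We conclude by induction on decreasing height.
\end{proof}

\begin{lemma}\label{overlap}
Suppose $Z$ has no horizontal saddle connection. Suppose $R(e)$, of width $W$, contains a full period of a closed geodesic with holonomy $(\pm a,b)$, where $0\le 3a<W$ and $0<3b<y(e)$. Then this geodesic is homotopic in $Z\setminus\Sigma$ to the core of a band.
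\end{lemma}
\begin{proof}
Reflect so that the holonomy is $c=(a,b)$. By continuation, any two points $z,z+c$ of $\overline{R(e)}$ have the same image in $Z$. If $p$ is the lower endpoint of $e$, then $p+c\notin R(e)$, so $p$ is within $a$ of the right side. Similarly the upper endpoint is within $a$ of the left side.

The lines parallel to $c$ that meet $R(e)$ in segments longer than $c$ fill a cylinder. It covers $R(e)$ except for two corners of size $a\times b$. So $e$ crosses the cylinder along a segment of negative slope, of width greater than $a$ and height greater than $b$. Any other crossing by an edge is disjoint from this one, so its holonomy differs by $tc$ with $|t|\le1$, and its slope is also negative. The geodesic therefore enters and leaves each triangle through major sides. Being simple, it goes once around a band.
\end{proof}

\subsection{The maximal splitting sequence}
\begin{lemma}\label{greedy}
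Suppose $Z$ has no horizontal or vertical saddle connection.
\begin{enumerate}
\item[(a)] An infinite sequence of forward flips flips every label infinitely often. All heights tend to infinity and all widths to zero. The symmetric statement holds for backward flips.
\item[(b)] For each $w>0$ there is a unique veering triangulation $\tau_w$ with all widths at most $w$ and all spans greater than $w$. As the parameter increases through $w$, the triangulation changes by backward flips of span $w$, at most one for each label.
\item[(c)] If all widths in $\sigma$ exceed $w$ and none in $\sigma'$ does, then $\sigma\le\tau_w\le\sigma'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each forward flip increases a height by at least twice the least initial height. So arbitrarily long edges of bounded width appear. The vertical flow is minimal, so these cross any given edge, which must therefore have been flipped. Hence all heights tend to infinity, and widths tend to zero by \eqref{area}.

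A veering triangulation exists by \cite{Gu}. Flip it forward until all widths are at most $w$, and then perform backward flips of span at most $w$ while possible. This gives $\tau_w$. Suppose edges of two such triangulations cross. As their rectangles are free of singularities, the rectangle of one, say $f$, crosses that of the other, $e$, from left to right \cite[\S2.1]{MT}. Then $R(e)$ has width at most $|x(f)|\le w$, contrary to Lemma \ref{rect}. This proves uniqueness. A backward flip of span $w$ creates only larger spans, which completes (b).

The construction gives $\tau_w\le\sigma'$. Flipping the widest edge of $\sigma$ forward until all widths are at most $w$ keeps all spans greater than $w$, so $\sigma\le\tau_w$.
\end{proof}

\subsection{A finiteness criterion}
We use two results about orbit closures. Cylinders are \emph{$\M$-parallel} if their cores are proportional as linear forms on $V$.

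\begin{thm}[\cite{Wr}, {\cite[Theorem 5.1]{MW}}]\label{cyl}
Let $Z\in\M$ lie on a single sheet. Consider a full class of $\M$-parallel maximal cylinders, with consistently oriented cores $\gamma_i$ and circumferences $c_i$. The ratios $c_i/c_j$ lie in a finite set. The space $\{(t_i):\sum t_ic_i\gamma_i^*\in V\}$ contains the vector of moduli and is one of finitely many rational subspaces. Both finite sets depend only on $\M$.
\end{thm}

The injectivity radius at a point is the supremum of the radii of embedded discs centered there that avoid $\Sigma$. Let $(Z_n,\omega_n)\in\M$ have bounded area and contain points with injectivity radius bounded below. A subsequence converges, in the sense of \cite[\S2]{MW}, to a possibly disconnected surface $(Z_\infty,\Sigma_\infty,\omega)$. Thus there are embeddings $\varphi_n$ of an exhaustion of $Z_\infty\setminus\Sigma_\infty$ into $Z_n\setminus\Sigma$, with $\varphi_n^*\omega_n\to\omega$ on compact sets. For each $r>0$, the points of injectivity radius at least $r$ eventually lie in the image of a fixed compact set.

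\begin{thm}[\cite{MW}, {\cite[Theorem 1.2]{CW}}]\label{bdry}
Suppose each $Z_n$ lies on a single sheet $V_n\oplus iV_n$. Let $\alpha$ be a closed form that vanishes near $\Sigma_\infty$ and represents $[\operatorname{Im}\omega]\in H^1(Z_\infty,\Sigma_\infty;\R)$. For large $n$, the class of $(\varphi_n)_*\alpha$, extended by zero, belongs to $V_n$.
\end{thm}

The cited theorem identifies a sheet of the boundary of $\M$ at $Z_\infty$ with a subspace of $V_n\oplus iV_n$, and that sheet contains $[\omega]$. If there is no degeneration, the statement follows from local finiteness of sheets.

\begin{prop}\label{compact}
For each $c\in(0,1)$, only finitely many states $s$ of $\M$ admit an $x\in C_s$ for which all widths are at most $1$, all spans are at least $c$, and all bands have $a\ge c$.
\end{prop}
\begin{proof}
We claim that each such state admits $y\in D_s$ with $\max y/\min y\le H$, where $H$ depends only on $c$ and $\M$.

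Otherwise there are states $s_n$, with vectors $x_n$ as in the statement, for which the minimum of this ratio tends to infinity. Let $y_n$ attain the minimum, with $\max y_n=1$. We may assume that the combinatorial type, the set $E^+$ of tallest edges and the set $E^-$ of lowest edges are independent of $n$. Choose $y_n'\in D_{s_n}$ within $1/n$ of $y_n$ so that $Z_n=S(x_n,y'_n)$ has no horizontal saddle connection and lies on a single sheet. This excludes only countably many proper subspaces.

For $e\in E^+$, Lemma \ref{rect} gives a rectangle $R_n\subset R(e)$ containing the interior of $e$, of width between $c$ and $2$ and height tending to $1$. For each $\delta>0$, the injectivity radius is bounded below at the points of $R_n$ at distance at least $\delta$ from its boundary. If it were not, $R_n$ would contain full periods of closed geodesics of length tending to zero, and Lemma \ref{overlap} would give bands with $a\to0$.

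Pass to a limit $Z_\infty$. Cutting off local primitives, choose $\alpha$ equal to $0$ within distance $\varepsilon$ of $\Sigma_\infty$, equal to $\operatorname{Im}\omega$ beyond distance $2\varepsilon$, and bounded independently of $\varepsilon$. Let $u_n\in V_n$ be the class given by Theorem \ref{bdry}.

For $e\in E^+$, compute $u_n(e)$ along the two segments joining the endpoints of $e$ to the center of $R_n$. Their parts within $\delta$ of $\partial R_n$ have length $O(\delta/c)$. If $\varepsilon$ is small in terms of $\delta$, the rest lies in the region where $\alpha=\operatorname{Im}\omega$. So $u_n(e)=1+O(\delta/c)+o(1)$, which is positive for small $\delta$ and large $n$.

For $e\in E^-$, the number $u_n(e)$ is a sum of integrals of $\alpha$ over arcs that begin and end at distance $\varepsilon$ from $\Sigma_\infty$. Prolong such an arc radially to $\Sigma_\infty$. Its integral is then a period of $\operatorname{Im}\omega$ over a path of length at most $3$, so it lies in a finite set independent of $\varepsilon$. Its absolute value is at most $2\varepsilon+o(1)$, because the height of $e$ tends to zero. Hence $u_n(e)=0$ for small $\varepsilon$ and large $n$.

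For small $t>0$, the vector $y_n-tu_n$ now has a smaller ratio than $y_n$. This contradiction proves the claim.

Normalize the resulting $y$ to have entries in $[1/H,1]$ and rotate by $\pi/2$. The rotated state satisfies the hypothesis with $c=1/(2H)$. So the claim also gives a vector in $C_s$ with bounded ratio of widths. Thus $V\oplus iV$ is a sheet of $\M$ at a point of a fixed compact subset of one of finitely many period charts. There are only finitely many such sheets.
\end{proof}

\section{The renormalization scheme}\label{schemesec}

In this section $Z\in\M$ has no horizontal or vertical saddle connection and lies on a single sheet, as is true almost everywhere. Let $\kappa>1$ bound the ratios in Theorem \ref{cyl}, and put $\beta=1/(10\kappa)$.

\subsection{Long bands}
A band $B$ of $\tau_w$ is \emph{long} if $a(B)\le w/10$. As $\theta$ increases from $w$, the band persists in $\tau_\theta$ up to a finite value $N(B)>w$, at which a sign-changing flip destroys it. Let $B_\theta$ be its triangulation in $\tau_\theta$ for $\theta<N(B)$, and let $B_{N(B)}$ be the last of these. For a cylinder $C$ with core $(\pm a,b)$, let $\ell(C)=\area C/b$ be the length of a horizontal segment crossing it.

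\begin{lemma}\label{long}
A long band contains a maximal cylinder $C(B)$, and $|\ell(C(B))-N(B)|\le4a(B)$. Conversely, every maximal cylinder with $a\le w/10$ and $\ell\ge2w$ comes from a long band of $\tau_w$.
\end{lemma}
\begin{proof}
Put $N=N(B)$. By Lemma \ref{band}, the rungs of $B_N$ have widths in $[N-2a,N]$ and heights at most $3b$. By \eqref{area}, $(N-2a)b\le\area B\le(N+3a)b$. Now apply Lemma \ref{band}(d).

Conversely, some edge $e$ of $\tau_w$ crosses the cylinder, along a segment of width $X\le w$ and height $Y$. Since $\ell b\le Xb+Ya$, we have $Y\ge wb/a\ge10b$. The rectangle $R(e)$ is wider than $10a$, so it contains a full period of the closed geodesic through the midpoint of this segment. Apply Lemma \ref{overlap}.
\end{proof}

Divide the long bands of $\tau_w$ into \emph{classes}, according to whether their cores are proportional on $V$. Within a class, the numbers $a(B)$ have ratios at most $\kappa$ and all rungs have the same sign. A class $\K$ is \emph{ripe} if $a(B)\le\beta w$ for all $B\in\K$. Put
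\[
W_\K=\Bigl\{v\in\R^\K:\sum v_B\one_B\in V\Bigr\}.
\]
By Theorem \ref{cyl}, only finitely many such spaces occur.

Suppose $\K$ is ripe at $w$, and let $w'>w$. A long band of $\tau_{w'}$ that is $\M$-parallel to $\K$ has $a\le\kappa\beta w=w/10$. By Lemma \ref{band}(b) it already belongs to $\K$. So as $w$ increases, a ripe class stays ripe and can only lose members. The definitions are right continuous in $w$, so there is a first value at which it is ripe. We say that it \emph{ripens} there.

If a class is not ripe at $w$, one member has $a>\beta w$, and hence all members satisfy
\begin{equation}\label{young}
a(B)\ge\beta w/\kappa.
\end{equation}
By a limit from the left, this also holds for a class that ripens at $w$.

\begin{lemma}\label{reduce}
There is $L$, depending only on $\M$, such that for every class $\K$ that is ripe at $w$ there is a nonnegative $v\in W_\K$ with
$w<N(B)-v_B\le Lw$ for all $B\in\K$.
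\end{lemma}
\begin{proof}
Let $C_1,\dots,C_r$ be all the maximal cylinders $\M$-parallel to $\K$. They have $a\le w/10$. By Theorem \ref{cyl}, the vector $\ell=(\ell(C_i))$ lies in the cone $\{u\ge0:\sum u_i\gamma_i^*\in V\}$, which is one of finitely many polyhedral cones. Write $\ell=\sum_j\lambda_ju^j$ with $\lambda_j\ge0$, where the $u^j$ generate the extreme rays and have least nonzero entry $1$. Put
\[
v=\sum_j\max(\lambda_j-2w,0)\,u^j.
\]
Then $\ell_i-v_i=O(w)$ for all $i$, and $\ell_i-v_i\ge2w$ whenever $v_i>0$. By Lemma \ref{long}, $v$ is supported on $\K$ and has the required properties.
\end{proof}

\subsection{The selected triangulations}
Let $\K$ ripen at $w$. For $I\subset\K$ consider the cone of nonnegative vectors in $W_\K$ that vanish on $I$. If it is nonzero, let $q_I$ be the sum of the generators of its extreme rays, each normalized to have coordinate sum $1$. Otherwise let $q_I$ be the indicator function of $\K\setminus I$. Define a piecewise linear path in $\R^\K$ by
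\begin{equation}\label{fill}
\theta_B(0)=w,\qquad \frac{d\theta}{dt}=q_{I(t)},\qquad I(t)=\{B:\theta_B(t)=N(B)\}.
\end{equation}
Each coordinate is nondecreasing and stops on reaching $N(B)$. All have stopped after at most $|\K|$ linear stages. The point of this rule is that \emph{the path up to time $t$ does not depend on the values $N(B)$ that it has not reached}.

For $w>0$ and $t\ge0$, obtain $\sigma(w,t)$ from $\tau_w$ as follows. Give each band whose class ripened before $w$ the triangulation $B_{N(B)}$. Give each band whose class ripens at $w$ the triangulation $B_{\theta_B(t)}$. We call the triangulations $\sigma(w,t)$ \emph{selected}.

\begin{lemma}\label{chain}
The selected triangulations form a bi-infinite chain $\dots<\sigma_0<\sigma_1<\cdots$, in which consecutive terms differ by at most $|\A|$ flips.
\end{lemma}
\begin{proof}
Let $(w,t)$ increase lexicographically. On reaching $(w,0)$ we perform the backward flips of Lemma \ref{greedy}(b), except those in surviving bands that ripened earlier. A ripe band with $N(B)=w$ has just before this moment the same triangulation as in the maximal splitting sequence, so these flips are available. As $t$ increases we perform backward flips in the ripening bands, until they reach $B_{N(B)}$. At each moment a label is flipped at most once, and a compact range of $w$ contains finitely many changes.

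We have $\sigma(w,t)\le\tau_w$, so widths are unbounded as $w\to\infty$. Fix $w_0$. For small $w$, no band of $\tau_{w_0}$ is long at $w$, so all long bands have $N(B)\le w_0$. Hence widths tend to zero as $w\to0$.
\end{proof}

\begin{prop}\label{finite}
As $Z$ varies, the selected triangulations have only finitely many states.
\end{prop}
\begin{proof}
Rescale so that $w=1$, and first let $t=0$. For each class that ripened earlier, take $v$ from Lemma \ref{reduce} and decrease the width of every rung of $B$ by $v_B$. This changes $x$ by an element of $V$. The new rung widths lie in $[4/5,L]$, so the state is unchanged, as are all cores. The least span in $B$ becomes $N(B)-v_B\in(1,L]$.

In each of these bands perform a sign-changing backward flip of least span. Such a flip is still available because $y$ has not changed. Now all widths are at most $L$ and all spans exceed $1$. Each band is either newly created, or not long, or subject to \eqref{young}. By Lemma \ref{band}(c), all bands have $a\ge\beta/\kappa$. Proposition \ref{compact} leaves finitely many possibilities for this state, and hence for that of $\sigma(1,0)$.

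Next let $\K$ ripen at $1$. We claim that $\theta(t)$ stays at bounded distance from $W_\K$. We have $\theta(t)-\theta(0)\in W_\K$ up to the first time $t_1$ at which the cone associated with $I(t_1)$ is zero. The vector $p=(N(B)-\theta_B(t_1))_B$ is nonnegative and vanishes on $I(t_1)$. No nonzero vector of this kind lies in $W_\K$, so compactness gives $\|p\|=O(\operatorname{dist}(p,W_\K))$. That distance is bounded by Lemma \ref{reduce}. So the rest of the path has bounded length, which proves the claim.

Up to Dehn twists, a band has boundedly many triangulations as a band. One twist changes rung widths by $a(B)\in[\beta/\kappa,\beta]$. So, up to boundedly many choices, $\sigma(1,t)$ is obtained from $\sigma(1,0)$ by twisting $n_B$ times in each ripening band, where $n_Ba(B)=\theta_B(t)+O(1)$.

By Theorem \ref{cyl}, the space $\{n:(n_Ba(B))_B\in W_\K\}$ is one of finitely many rational subspaces. By the claim, a bounded change makes $n$ an integer vector in it. The corresponding multitwist $u\mapsto u\pm\sum n_Bu(\gamma_B)\one_B$ preserves $V$, since $(u(\gamma_B))_B$ is proportional to $(a(B))_B$ for $u\in V$. It therefore does not change the state. Applying this to each ripening class finishes the proof.
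\end{proof}

\subsection{The Farey map}
A \emph{decorated state} is a state together with a record of which of its backward flips change the sign. This record consists of comparisons of $y(e)$ with $y(m_1)+y(m_2)$, so it defines an open convex polyhedral cone in $D_s$.

\begin{lemma}\label{local}
For a given decorated state, whether a triangulation is selected depends only on $x$. The condition is a finite Boolean combination of homogeneous linear inequalities.
\end{lemma}
\begin{proof}
We give a test for $\sigma=\sigma(w,t)$. Define long bands, classes and ripeness in $\sigma$ by the same inequalities as in $\tau_w$. Whether a class ripens exactly at $w$ is decided by flipping forward the edges of width $w$ outside the ripe bands and evaluating these inequalities just below $w$.

Call a band \emph{final} if the least span of its rungs exceeds all their widths and is attained by a sign-changing flip. Let $N'(B)$ be that span if $B$ is final, and $\infty$ otherwise. Say that $B$ \emph{fits} $\theta$ if its rung widths are at most $\theta$ and its spans exceed $\theta$, or if it is final and $\theta=N'(B)$. The test is:
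\begin{enumerate}
\item[(i)] edges other than rungs of ripe bands have width at most $w$ and, when it is defined, span greater than $w$;
\item[(ii)] bands that ripened before $w$ are final, with $N'(B)>w$;
\item[(iii)] bands that ripen at $w$ have $N'(B)>w$ and fit $\theta_B(t)$, computed from \eqref{fill} with $N'$ in place of $N$.
\end{enumerate}

In $\sigma(w,t)$, final ripe bands have $N'=N$, and the others have not reached $N(B)$. So replacing $N$ by $N'$ does not alter the path up to time $t$, and the test is passed.

Conversely, suppose $\sigma$ passes. In each ripe band, flip the widest rung forward until all widths are at most $w$. Signs are preserved by Lemma \ref{band}(b), and all spans remain greater than $w$. By (i) the result is $\tau_w$. In reverse, these flips occur in order of increasing span, so they are the flips that $\tau_\theta$ undergoes in the band. Hence a band that fits $\theta$ is $B_\theta$, with $N'(B)=N(B)$ if it is final and $\theta<N(B)$ otherwise. The two paths again agree up to time $t$, and $\sigma=\sigma(w,t)$.

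The test is a finite Boolean combination of homogeneous linear inequalities in $(x,w,t)$. Projection to $x$ preserves this form.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{main}]
By Proposition \ref{finite}, selected triangulations have finitely many decorated states. Enumerate them by an index $i$, with underlying states $s_i$. Label each selected triangulation so that $(i,x)$ is lexicographically least. Two such labelings differ by a permutation that preserves $V$ and fixes $x$. For almost every $x$ it is the identity on $V$, so $(i,x,y)$ is well defined.

Let $Y_i$ be the cone defined by the decoration. Let $X_i$ be the polyhedral set that agrees, up to hyperplanes, with the set of $x$ satisfying the condition of Lemma \ref{local} and the labeling convention. Discard indices with $X_i$ empty. For almost every $Z$, the triples in $(*)$ correspond bijectively to the selected triangulations.

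After a forward flip of $e$, the new decorated state is determined by the old one and by $x$. Indeed, $x$ gives the new sign, the backward flip of $e$ restores the old sign, and any other available backward flip was available before with the same quadrilateral. By Lemma \ref{local}, finitely many linear inequalities in $x$ therefore decide which triangulations within $|\A|$ forward flips are selected. By Lemma \ref{chain}, they determine the next selected triangulation, and further inequalities in $x$ determine its labeling.

This partitions $X_i$ into branches. The new decoration holds for every $y\in Y_i$, so $AY_i\subset Y_j$. Property $(*)$ is Lemma \ref{chain}.
\end{proof}

\section{Natural extension and invariant measure}\label{natsec}

\subsection{Derived cutting sequences}
The cutting sequence of a bi-infinite vertical trajectory lists the labels of the edges that it crosses.

\begin{lemma}\label{derive}
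A forward flip of $e$ acts on cutting sequences by erasing every occurrence of $e$ that is not sandwiched between two letters of equal sign.
\end{lemma}
\begin{proof}
A vertical trajectory enters the quadrilateral through a lower side, crosses $e$, and leaves through an upper side. It crosses the new diagonal exactly when these sides are opposite. The signs of the four sides alternate.
\end{proof}

\begin{lemma}\label{ray}
Suppose $S(x,y)$ has no horizontal or vertical saddle connection and has uniquely ergodic vertical flow. If an infinite sequence of forward flips produces the same signs for $x'\in C_s$ as for $x$, then $[x']=[x]$.
\end{lemma}
\begin{proof}
Cut each cutting sequence into blocks at the letters that survive $n$ flips. An erased letter is recovered from its neighbors, so each block is determined by a pair of consecutive surviving letters. The possible pairs depend only on the signed triangulation. So $x$ and $x'$ have the same blocks.

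The transverse measure of $S(x',y)$ gives a shift-invariant measure in which the letter $e$ has mass $|x'(e)|$. The surviving letters have mass equal to the total width after $n$ flips. This tends to zero by \eqref{area}, since all heights tend to infinity. So every word of positive mass occurs inside a block, and the measure is carried by the closure of the set of cutting sequences of $S(x,y)$. That subshift is uniquely ergodic, because it has no periodic points and codes the flow bijectively off a countable set. Comparing the masses of letters gives $[x']=[x]$.
\end{proof}

\subsection{The cross section and the density}
\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
For almost every $Z\in\M_1$, let $(i_n,x_n,y_n)$ be the orbit in $(*)$. The times $t_n=-\log|x_n|$ increase strictly from $-\infty$ to $\infty$, by Lemma \ref{greedy}(a). The point $g_tZ$ has a preimage in $\Omega$ exactly when $t$ is some $t_n$, and that preimage is unique. So $\Omega$ is a cross section, with the stated return map.

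Write $x=e^t\xi$ and $y=e^{-t}\eta$ with $|\xi|=1$. Then $dx\,dy=dt\,d\xi\,d\eta$. The measure induced by $\mu$ on $\Omega$ therefore projects to a measure $\nu$ whose density is a constant multiple of
\[
\operatorname{Leb}\{\eta\in Y_i:\langle\xi,\eta\rangle\le1\}
=\frac1{d!}\int_{Y_i}e^{-\langle\xi,\eta\rangle}\,d\eta.
\]
By \eqref{area}, $\langle\xi,\cdot\rangle$ is positive on $\overline{D_{s_i}}\setminus\{0\}$. Integrating over each simplicial cone gives \eqref{density}. The return map preserves the induced measure, and it is conservative and ergodic because the flow is. These properties pass to its factor $(F,\nu)$.

By \cite{KMS}, on every surface almost every direction is uniquely ergodic. So almost every $Z$ has uniquely ergodic horizontal flow. The past $(i_n,[x_n])_{n\le0}$ determines an infinite sequence of backward flips. By Lemma \ref{ray}, rotated by $\pi/2$, it determines $[y_0]$. Thus almost every point of $\Omega$ is determined by its past under $F$, and the return map is the natural extension.
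\end{proof}

\section{The Gauss map}\label{gausssec}

Skipping the steps in which no sign changes is the analogue of the accelerations in \cite{Zo} and \cite[\S5]{SU2}.

\begin{proof}[Proof of Theorem \ref{main}(c)]
Flips that preserve signs leave the set of minor sides unchanged, and minor sides cannot be flipped. By Lemma \ref{greedy}(a), signs change infinitely often along almost every orbit. So the set in question has positive measure.

Let $\Pi$ be the product of the heights of all edges, multiplied by the product over all triangles of the height of the minor side. A forward flip never decreases $\Pi$. If the flip of $e$ changes its sign, the minor sides $m_1,m_2$ are replaced by $e+m_1,e+m_2$. So $\Pi$ is multiplied by
\[
\Bigl(1+\frac{y(e)}{y(m_1)}\Bigr)\Bigl(1+\frac{y(e)}{y(m_2)}\Bigr)\Bigl(1+\frac{y(m_1)+y(m_2)}{y(e)}\Bigr)\ge4.
\]

By recurrence, $\max y_n=O(e^{t_n})$ for infinitely many $n$. For these $n$, the number of sign changes up to time $t_n$ is $O(t_n)$. By the ergodic theorem, the number of visits per unit time to a subset of $\Omega$ converges to its induced measure, whether finite or infinite. This measure is therefore finite.
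\end{proof}

\section{The Markov property}\label{markovsec}

The obstruction comes from surfaces with a symmetry that exchanges two bands. We first show that flip sequences must pass near any given triangulation.

\begin{lemma}\label{gate}
Let $\sigma_*$ be a veering triangulation of a surface $Z_*$ with no horizontal or vertical saddle connection. There is $m$ such that the following holds on all such surfaces near $Z_*$. In an infinite sequence of forward flips starting at some $\sigma\le\sigma_*$, the last term $\sigma'\le\sigma_*$ is fewer than $m$ flips from $\sigma_*$. The edge flipped next is not flipped between $\sigma'$ and $\sigma_*$.
\end{lemma}
\begin{proof}
A last term exists because widths tend to zero. If the next edge were flipped on the way to $\sigma_*$, that flip could be commuted to the front, contrary to the choice of $\sigma'$. By Lemma \ref{greedy}(a) and K\"onig's lemma, there is $m$ such that any $m$ successive backward flips from $\sigma_*$ on $Z_*$ involve every label. Flip sequences of bounded length from $\sigma_*$ are the same on all nearby surfaces.
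\end{proof}

\begin{proof}[Proof of Theorem \ref{nomarkov}]
Suppose there is a Markov polyhedral Farey map, with at most $D$ flips on each branch. Call a triangulation selected if, for some labeling, it has state $s_i$ and coordinates in $X_i\times Y_i$. Almost every surface has no translation automorphism, so by $(*)$ its selected triangulations form a chain. Also, each $Y_j$ is partitioned by the sets $AY_i$ over the branches leading to $j$.

Triangulate a torus with two marked points as one band of four triangles, with rungs wider than $na$ and taller than $nb$. Here $n$ is large in terms of the Farey map. Glue two copies crosswise along a minor side. We get $Z_0=S(x_0,y_0)\in\mathcal H(1,1)$, with a triangulation $\sigma_*$ made of two bands $B_1,B_2$. A translation involution $\iota$ exchanges them, and their cores $\gamma_1,\gamma_2$ are independent.

Let $V_0$ be the $\iota$-invariant subspace of cohomology. Choose $x_0,y_0\in V_0$ generically. Then $Z_0$ has no horizontal or vertical saddle connection. Moreover, in any labeled triangulation, $x_0$ or $y_0$ lies in a boundary hyperplane of some $X_i$ or $Y_i$ only if that hyperplane contains $V_0$.

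\emph{Step 1: no triangulation of $Z_0$ with state $s_i$ has $x_0\in\partial X_i$ or $y_0\in\partial Y_i$.}
Suppose $x_0$ lies in a closed facet of $X_i$, spanning a hyperplane $E\supset V_0$. We have $\dim E=4$, while the proper orbit closures in $\mathcal H(1,1)$ are countable in number and have dimension at most $3$ \cite{Mc}. So we can choose $x$ in the interior of the facet and $y\in E$, close to $x_0$ and $y_0$, such that $Z=S(x,y)$ has dense $GL^+(2,\R)$ orbit.

Normalize the area. By \cite{CE}, in almost every direction the Teichm\"uller ray of a surface equidistributes in its orbit closure. After a small rotation, which keeps $x$ in the facet, we may assume that the ray $g_tZ$ equidistributes and that $Z$ has no horizontal or vertical saddle connection.

A point of $\partial X_i$ lies on the boundary of some branch, whose matrix sends it to $\partial X_j$ by the Markov property. The flips of that branch apply to $Z$, since no edge can become vertical. So $Z$ has an infinite chain of triangulations, with steps of at most $D$ flips, in each of which $x$ lies on one of finitely many hyperplanes.

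Whenever $t$ is large and $g_tZ$ is near $Z_0$ up to scale, Lemmas \ref{greedy}(c) and \ref{gate} place one of these triangulations within $m+D$ flips of $\sigma_*$. Then the real part of $g_tZ$ lies in a fixed finite union of hyperplanes in the chart of $\sigma_*$. This contradicts equidistribution. The argument for $y_0$ is the same with time reversed, using the partitions of the $Y_j$.

\emph{Step 2: some loop of branches twists both bands equally.}
Take typical surfaces $Z_r\to Z_0$, refine their chains to single flips, and apply Lemma \ref{gate}. The edge flipped after $\sigma'$ can still be flipped forward in $\sigma_*$, so it is a rung, say of $B_1$. It is present all the way from $\sigma_*$ back to $\sigma'$. By Lemma \ref{band}, $B_1$ is thus a band of $\sigma'$, with rungs wider than $(n-2)a$.

Fix $J$ and take $n>2JD+10$. Then $B_1$ persists in the next $J$ selected triangulations $\sigma_1,\dots,\sigma_J$. These are boundedly many flips from $\sigma_*$, so along a subsequence they, their labelings and their indices do not depend on $r$. By Step 1 they are selected on $Z_0$.

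The triangulation $\iota\sigma_l$ has the same coordinates on $Z_0$ as $\sigma_l$, so it too is selected on $Z_r$ for large $r$. The two are therefore comparable. Their total widths have the same limit, whereas a backward flip increases the total width by at least twice the least width. Hence $\iota\sigma_l=\sigma_l$, and $\sigma_l$ consists of $B_1$ and $B_2$, triangulated symmetrically.

Let $T_lu=u+u(\gamma_l)\one_{B_l}$ for $l=1,2$. Up to powers of $T_1T_2$, there are boundedly many labeled symmetric triangulations of the two bands. For large $J$, two of our triangulations have the same index $i$ and differ by $A=(T_1T_2)^k$ with $k\ne0$. The Markov property gives $A^{-1}X_i\subset X_i$ and $AY_i\subset Y_i$.

\emph{Step 3: such a loop is impossible.}
For a linear form $\phi$ defining a boundary hyperplane of $Y_i$,
\[
\phi(A^py)=\phi(y)+pk\bigl(y(\gamma_1)\phi(\one_{B_1})+y(\gamma_2)\phi(\one_{B_2})\bigr).
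\]
For generic $y\in Y_i$, either this is unbounded in $p$ or $\phi$ vanishes on both $\one_{B_1}$ and $\one_{B_2}$. In either case $\phi$ has the same sign on $T_lA^py$ as on $A^py$ for large $p$. So $T_lA^py\in Y_i$ for $l=1,2$. In the same way $T_lA^{-p}x\in X_i$ for generic $x\in X_i$.

Thus, on an open set of surfaces near $S(A^{-p}x,A^py)$, twisting once in $B_1$ and twisting once in $B_2$ both give selected triangulations. In both, the rungs are much wider than the cores. A sequence of forward flips from one to the other would therefore consist of rung flips that preserve signs. But it would have to widen the rungs of one band, which is impossible. So the selected triangulations do not form a chain, a contradiction.
\end{proof}

\begin{thebibliography}{BDGGS}
\bibitem[Ag]{Ag} I. Agol, Ideal triangulations of pseudo-Anosov mapping tori, Contemp. Math. 560 (2011).
\bibitem[AH]{AH} P. Arnoux, P. Hubert, Fractions continues sur les surfaces de Veech, J. Anal. Math. 81 (2000).
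\bibitem[AN]{AN} P. Arnoux, A. Nogueira, Mesures de Gauss pour des algorithmes de fractions continues multidimensionnelles, Ann. Sci. \'Ec. Norm. Sup\'er. 26 (1993).
\bibitem[BDGGS]{BDGGS} M. Bell, V. Delecroix, V. Gadre, R. Guti\'errez-Romo, S. Schleimer, Coding Teichm\"uller flow using veering triangulations, arXiv:1909.00890.
\bibitem[BG]{BG} D. Bertsekas, R. Gallager, \emph{Data Networks}, Prentice Hall, 1992.
\bibitem[BS]{BS} R. Bowen, C. Series, Markov maps associated with Fuchsian groups, Publ. Math. IH\'ES 50 (1979).
\bibitem[CE]{CE} J. Chaika, A. Eskin, Every flat surface is Birkhoff and Oseledets generic in almost every direction, J. Mod. Dyn. 9 (2015).
\bibitem[CW]{CW} D. Chen, A. Wright, The WYSIWYG compactification, J. Lond. Math. Soc. 103 (2021).
\bibitem[DPU]{DPU} D. Davis, I. Pasquinelli, C. Ulcigrai, Cutting sequences on Bouw--M\"oller surfaces: an $\mathcal S$-adic characterization, arXiv:1509.03905.
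\bibitem[DFZ]{DFZ} V. Delecroix, with K. Fu and B. Zykoski, Computing the multiscale boundary of linear subvarieties, lecture, Toulouse, June 2025.
\bibitem[EM]{EM} A. Eskin, M. Mirzakhani, Invariant and stationary measures for the $SL(2,\R)$ action on moduli space, Publ. Math. IH\'ES 127 (2018).
\bibitem[EMM]{EMM} A. Eskin, M. Mirzakhani, A. Mohammadi, Isolation, equidistribution, and orbit closures for the $SL(2,\R)$ action on moduli space, Ann. of Math. 182 (2015).
\bibitem[Gu]{Gu} F. Gu\'eritaud, Veering triangulations and Cannon--Thurston maps, J. Topol. 9 (2016).
\bibitem[Ha]{Ha} U. Hamenst\"adt, Exponential mixing of the Teichm\"uller flow on affine invariant manifolds, arXiv:2508.14867.
\bibitem[KU]{KU} S. Katok, I. Ugarcovici, Structure of attractors for $(a,b)$-continued fraction transformations, J. Mod. Dyn. 4 (2010).
\bibitem[KMS]{KMS} S. Kerckhoff, H. Masur, J. Smillie, Ergodicity of billiard flows and quadratic differentials, Ann. of Math. 124 (1986).
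\bibitem[Mc]{Mc} C. McMullen, Dynamics of $SL_2(\R)$ over moduli space in genus two, Ann. of Math. 165 (2007).
\bibitem[MT]{MT} Y. Minsky, S. Taylor, Fibered faces, veering triangulations, and the arc complex, Geom. Funct. Anal. 27 (2017).
\bibitem[MW]{MW} M. Mirzakhani, A. Wright, The boundary of an affine invariant submanifold, Invent. Math. 209 (2017).
\bibitem[Se]{Se} C. Series, The modular surface and continued fractions, J. Lond. Math. Soc. 31 (1985).
\bibitem[SU1]{SU1} J. Smillie, C. Ulcigrai, Symbolic coding for linear trajectories in the regular octagon, arXiv:0905.0871.
\bibitem[SU2]{SU2} J. Smillie, C. Ulcigrai, Geodesic flow on the Teichm\"uller disk of the regular octagon, cutting sequences and octagon continued fractions maps, arXiv:1004.2265.
\bibitem[Ve]{Ve} W. Veech, Gauss measures for transformations on the space of interval exchange maps, Ann. of Math. 115 (1982).
\bibitem[Wr]{Wr} A. Wright, Cylinder deformations in orbit closures of translation surfaces, Geom. Topol. 19 (2015).
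\bibitem[Zo]{Zo} A. Zorich, Finite Gauss measure on the space of interval exchange transformations. Lyapunov exponents, Ann. Inst. Fourier 46 (1996).
\end{thebibliography}

\end{document}
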